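\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry,hyperref}
\setlist[enumerate]{label={\normalfont(\roman*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\up}[1]{\lfloor #1\rfloor}
\newcommand{\down}[1]{\lceil #1\rceil}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bx}{\mathbin{\square}}

\title{A grid theorem for uncountable graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every uncountable cardinal $\kappa$ and every $1\le k\le\omega$, we characterise the graphs that exclude $T_\kappa^k$ (the rooted $\kappa$-regular tree with each node joined to its $k$ nearest ancestors) as a minor. They are the graphs that arise from the empty graph by repeatedly adding fewer than $\kappa$ vertices and forming clique-sums of bounded order less than $k$. This extends the theorem of Seymour and Thomas on excluded trees, which is the case $k=1$, to a structure theorem for every excluded minor with a normal spanning tree. It also implies, under a much weaker hypothesis, the theorem of Pitz, Real and Schaut on the unavoidable minor in graphs of uncountable edge-connectivity.
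\end{abstract}

\maketitle

\section{Introduction}

What does a graph look like if it excludes a given uncountable graph as a minor? In finite graph theory, the model for an answer is the grid theorem of Robertson and Seymour~\cite{RS}: the graphs without an $H$ minor have bounded tree-width if and only if $H$ is planar. Geelen and Joeris~\cite{GJ} and Rambaud~\cite{Rambaud} have refined it by keeping track of the size of the separators along which a graph is decomposed. Among countably infinite excluded minors, there are structure theorems for the regular tree~\cite{ST}, the half-grid~\cite{RST95} and the clique~\cite{RST95,DT}.

For an uncountable cardinal $\kappa$, the programme of Robertson, Seymour and Thomas~\cite{RST91} settled two extreme cases, the clique $K_\kappa$ and the $\kappa$-regular tree $T_\kappa$. In the form given to it by B\"urger and Kurkofka~\cite{BK}, the theorem of Seymour and Thomas~\cite{ST} says that the graphs with no $T_\kappa$ minor are those built from the empty graph by adding fewer than $\kappa$ vertices and taking disjoint unions. As far as we know, no such theorem has been proved for the graphs between these two extremes.

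Two such graphs appear in recent work of Pitz, Real and Schaut~\cite{PRS}. Answering a question of Kurkofka~\cite{Kurkofka}, they showed that every $\kappa$-edge-connected graph contains $T_\kappa\star1$ as a minor, where $H\star1$ denotes $H$ with one new vertex joined to all others. Their proof passes through a graph $T_\kappa^{\#}$, in which each node of $T_\kappa$ is also joined to its grandparent. We show that $T_\kappa$ and $T_\kappa^\#$ begin a sequence of uncountable `grids', each of which has an exact structure theorem.

Graphs are simple, and our terminology is that of~\cite{Diestel}. A \emph{model} of $H$ in $G$ is a family of disjoint, non-empty, connected \emph{branch sets} $B_v\subseteq V(G)$, one for each $v\in V(H)$, such that $B_u$ and $B_v$ are adjacent for all $uv\in E(H)$. The \emph{adhesion sets} of a tree-decomposition with parts $V_t$ are the sets $V_s\cap V_t$ for adjacent nodes $s,t$. The \emph{torso} at $t$ arises from $G[V_t]$ by making the adhesion sets at $t$ complete.

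For $1\le k\le\omega$, let $T_\kappa^k$ be the graph on the nodes of the rooted tree $T_\kappa$ in which two nodes are adjacent if they are comparable and have distance at most $k$. Thus $T_\kappa^1=T_\kappa$ and $T_\kappa^2=T_\kappa^\#$, while $T_\kappa^\omega$ is the comparability graph of $T_\kappa$. The \emph{$(\kappa,k)$-decomposable} graphs form the smallest class that contains the empty graph and contains a graph $G$ whenever
\begin{enumerate}[label=(D\arabic*)]
\item\label{D1} $G-X$ is in the class for some $X\subseteq V(G)$ with $|X|<\kappa$, or
\item\label{D2} for some integer $j<k$, the graph $G$ has a tree-decomposition whose adhesion sets have size at most $j$ and whose torsos are in the class.
\end{enumerate}

\begin{theorem}\label{thm:main}
Let $\kappa$ be an uncountable cardinal and $1\le k\le\omega$. A graph has no $T_\kappa^k$ minor if and only if it is $(\kappa,k)$-decomposable.
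\end{theorem}

The theorem holds in ZFC for regular and singular $\kappa$ alike. It identifies the graphs that take over the role of the planar graphs in the finite grid theorem:

\begin{corollary}\label{cor:H}
Let $\kappa$ be an uncountable cardinal and $H$ a connected graph.
\begin{enumerate}
\item All graphs without an $H$ minor are $(\kappa,\omega)$-decomposable if and only if $|H|\le\kappa$ and $H$ has a normal spanning tree.
\item There is an integer $k$ such that all graphs without an $H$ minor are $(\kappa,k)$-decomposable if and only if $|H|\le\kappa$ and the tree-width of $H$ is bounded by an integer. Any integer $k$ greater than this tree-width will do.
\end{enumerate}
\end{corollary}

We give three applications. The first concerns unavoidable minors in graphs of given connectivity.

\begin{theorem}\label{thm:apex}
Let $\kappa$ be an uncountable cardinal and $k\ge1$ an integer. Every $(k+1)$-connected graph with a $T_\kappa^k$ minor has a $T_\kappa^k\star1$ minor.
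\end{theorem}

The case $k=1$ contains the theorem of~\cite{PRS}, and shows that its hypothesis can be weakened to $2$-connectivity together with minimum degree at least $\kappa$. A second apex vertex cannot be obtained in ZFC, even from infinite connectivity (Example~\ref{ex:CH}).

The second application is the counterpart of the Erd\H{o}s--P\'osa property of planar minors, which Robertson and Seymour deduced from their grid theorem. Infinite versions of this property were studied by Krill~\cite{Krill}, who established them, among other cases, for subdivisions of trees. The third is a statement of Hadwiger type. It should be compared with the fact that chromatic number $\lambda^+$ does not force a $K_{\lambda^+}$ minor~\cite{Komjath}.

\begin{corollary}\label{cor:app}
Let $\kappa$ be regular and uncountable, let $H$ be a graph of size at most $\kappa$ with a normal spanning tree, and let $G$ be any graph.
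\begin{enumerate}
\item $G$ contains $\kappa$ disjoint models of $H$, or some set of fewer than $\kappa$ vertices meets all models of $H$ in $G$.
\item If $\kappa=\lambda^+$ and $\chi(G)>\lambda$, then $H$ is a minor of $G$.
\end{enumerate}
\end{corollary}

\subsection{Proof sketch and overview}

Section~\ref{sec:examples} introduces a \emph{cylinder}, which consists of up to $k$ parallel copies of $T_\kappa$ and contains $T_\kappa^k$ as a minor. Section~\ref{sec:rank} assigns ordinal ranks to the decomposable graphs and proves the easy implication of Theorem~\ref{thm:main}. The rank is a transfinite version of Rambaud's $k$-treedepth~\cite{Rambaud}. We call graphs without a rank \emph{heavy}, and have to find the cylinder in every heavy graph.

Following one copy of $T_\kappa$ needs only connected sets. Following $k$ copies needs disjoint paths, and these must still be available after any fewer than $\kappa$ vertices have been used. Section~\ref{sec:cores} therefore shows that every heavy graph contains a \emph{core}: a subgraph in which small separators cannot tell certain heavy subgraphs apart. For this we cut off a maximal family of regions whose neighbourhoods can be completed by contraction. This step is related to the use of well-linked regions by Albrechtsen, Jacobs, Knappe and Pitz~\cite{AJKP}.

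Section~\ref{sec:cylinder} builds the cylinder by transfinite recursion, passing from core to core. It follows the outline of the construction of tree minors from dominating vertices in~\cite[Section~3]{PRS}, with single vertices replaced by finite sets that are linked to cores. Regular and singular cardinals are distinguished only in Lemma~\ref{lem:frame}. The applications are proved in Section~\ref{sec:app}.

\section{Examples of uncountable grids}\label{sec:examples}

From now on $\kappa$ is an uncountable cardinal and $1\le k\le\omega$. A set is \emph{small} if it has size less than $\kappa$. We take $T_\kappa$ to be the tree $\kappa^{<\omega}$ of finite sequences. For a node $t$, we write $\hgt(t)$ for its height, $t^-$ for its predecessor, and $\down t$ and $\up t$ for its down-closure and up-closure.

\begin{example}[The grid]\label{ex:grid}
Every set $\up t$ induces a copy of $T_\kappa^k$ in $T_\kappa^k$. So $T_\kappa^k$ contains $\kappa$ disjoint copies of itself, and every small set misses one of them.

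For finite $k$, assigning to each node $t$ the part that consists of $t$ and its $k$ nearest ancestors (as far as they exist) gives a tree-decomposition of width $k$ with adhesion sets of size at most $k$. In particular $T_\kappa^k$ is $(\kappa,k+1)$-decomposable.

The graph $T_\kappa^\omega$ has $T_\kappa$ as a normal spanning tree. Every graph of size at most $\kappa$ with a normal spanning tree is isomorphic to a subgraph of it.
\end{example}

\begin{example}[The cylinder]\label{ex:cylinder}
For $t\in T_\kappa$ let $m(t)=\min\{\hgt(t)+1,k\}$. The \emph{cylinder} $Q_\kappa^k$ has the vertices $(t,i)$ with $t\in T_\kappa$ and $i<m(t)$. Its edges are $(t,i)(t,j)$ for $i<j<m(t)$, and $(t^-,i)(t,i)$ for $i<m(t^-)$.

For finite $k$, the cylinder is a subgraph of the Cartesian product $T_\kappa\bx K_k$, and it contains a copy of this product above every node of height $k-1$.
\end{example}

\begin{lemma}\label{lem:gridincyl}
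$T_\kappa^k$ is a minor of $Q_\kappa^k$.
\end{lemma}

\begin{proof}
Let $c(t)$ be the remainder of $\hgt(t)$ modulo $k$ if $k$ is finite, and $c(t)=\hgt(t)$ if $k=\omega$. The sets
\[
B_t=\{(s,c(t)) : s\ge t,\ \hgt(s)-\hgt(t)<k\}
\]
are connected and pairwise disjoint. Let $t<s$ have distance $d\le k$. If $d<k$, then $(s,c(t))\in B_t$ is adjacent to $(s,c(s))\in B_s$. If $d=k$, then $c(s)=c(t)$, and $(s^-,c(t))\in B_t$ is adjacent to $(s,c(s))\in B_s$.
\end{proof}

The first part of the next lemma is the well-known connection between tree-width and products of trees with cliques; compare~\cite{CdV}.

\begin{lemma}\label{lem:cylminors}
Let $k$ be finite.
\begin{enumerate}
\item Every graph $H$ of size at most $\kappa$ and tree-width less than $k$ is a minor of $Q_\kappa^k$.
\item $T_\kappa^k\star1$ is a minor of $Q_\kappa^{k+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Take a tree-decomposition of $H$ into parts $V_t$ of size at most $k$. Some at most $\kappa$ of its parts cover $H$, so we may assume that its tree is a subtree of $T_\kappa$. Working upwards, colour the vertices of $H$ by a map $c$ with $k$ values that is injective on every part. The sets $\{(t,c(v)):v\in V_t\}$, for $v\in V(H)$, form a model of $H$ in $T_\kappa\bx K_k$.

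(ii) Contracting one copy of $T_\kappa$ in $T_\kappa\bx K_{k+1}$ gives $(T_\kappa\bx K_k)\star1$. Now apply Example~\ref{ex:cylinder} and Lemma~\ref{lem:gridincyl}.
\end{proof}

\section{Rank functions and clique-sums}\label{sec:rank}

Give the empty graph \emph{$(\kappa,k)$-rank} $0$. A graph that has no smaller rank receives the rank $\alpha>0$ if it satisfies \ref{D1} or \ref{D2} with `in the class' replaced by `of rank less than $\alpha$'. The graphs with a rank are precisely the $(\kappa,k)$-decomposable ones. All other graphs are \emph{heavy}.

We use two standard facts about a connected set $B$ in a graph with a tree-decomposition. The nodes whose parts meet $B$ form a subtree, and $B$ meets the adhesion set of every edge of this subtree. If $B$ meets $V_t$, then $B\cap V_t$ is connected in the torso at $t$.

\begin{lemma}\label{lem:monotone}
If $G$ has rank $\alpha$, then every minor of $G$ has rank at most $\alpha$.
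\end{lemma}

\begin{proof}
We apply induction on $\alpha$, the case $\alpha=0$ being trivial. Let $(B_v)$ be a model of $H$ in $G$. If $G-X$ has rank less than $\alpha$ for a small set $X$, then $Y=\{v:B_v\cap X\ne\emptyset\}$ is small and $H-Y$ is a minor of $G-X$, so we are done.

Otherwise $G$ has a tree-decomposition with parts $V_t$, adhesion sets of size at most some integer $j<k$, and torsos of rank less than $\alpha$. The sets $W_t=\{v:B_v\cap V_t\ne\emptyset\}$ are the parts of a tree-decomposition of $H$. For adjacent nodes $s,t$ and $v\in W_s\cap W_t$, the set $B_v$ meets $V_s\cap V_t$. Hence $|W_s\cap W_t|\le j$. Moreover, the sets $B_v\cap V_t$ for $v\in W_t$ form a model of the torso of $H$ at $t$ in the torso of $G$ at $t$. Indeed, for an edge $uv$ of $H[W_t]$ the set $(B_u\cup B_v)\cap V_t$ is connected in the latter torso, and for $u,v\in W_s\cap W_t$ both $B_u$ and $B_v$ meet the clique $V_s\cap V_t$. So the torsos of $H$ have rank less than $\alpha$.
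\end{proof}

A disjoint union is an instance of \ref{D2} with $j=0$. Hence heavy graphs have the following properties.
\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} A graph with a heavy minor, or with a heavy subgraph, is heavy.
\item\label{H2} If $G$ is heavy and $X$ is small, then $G-X$ has a heavy component. In particular, small graphs are not heavy.
\item\label{H3} If $m\le k$ is an integer and a heavy graph has a tree-decomposition with adhesion sets of size less than $m$, then some torso is heavy.
\end{enumerate}

\begin{lemma}\label{lem:gridheavy}
The graph $T_\kappa^k$ is heavy.
\end{lemma}

\begin{proof}
Suppose that it has rank $\alpha$. By Lemma~\ref{lem:monotone} and Example~\ref{ex:grid}, deleting a small set does not lower this rank. So $T_\kappa^k$ has a tree-decomposition with adhesion sets of size at most some integer $j<k$ and torsos of rank less than $\alpha$.

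Fix a node $t\in T_\kappa$ of height $j$, and let $L$ be the subgraph induced by $\down t\cup\up t$. The set $\down t$ is a clique of size $j+1$, and every other vertex of $L$ is adjacent to its $j+1$ nearest ancestors. Hence $L$ remains connected after deleting at most $j$ vertices. The finite clique $\down t$ lies in some part. No adhesion set contains $\down t$ or separates $L$, so all of $L$ lies in that part. The corresponding torso contains the copy of $T_\kappa^k$ on $\up t$, contradicting Lemma~\ref{lem:monotone}.
\end{proof}

\section{A reduction to cores}\label{sec:cores}

Throughout this section, $m$ is an integer with $1\le m\le k$. An \emph{$m$-core} is a triple $(K,D,R)$ of a graph $K$, a heavy subgraph $D\subseteq K$ and a set $R$ of $m$ vertices of $K$ such that
\begin{quote}
for every set $Z$ of fewer than $m$ vertices, a single component of $K-Z$ contains $R\setminus Z$ and all heavy connected subgraphs of $D-Z$.
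\end{quote}
It is a core \emph{in} $G$ if $K\subseteq G$. Note that $(K,D,R')$ is an $|R'|$-core for every non-empty $R'\subseteq R$. The aim of this section is the following lemma.

\begin{lemma}\label{lem:core}
There is an $m$-core in every heavy graph.
\end{lemma}

A \emph{region} of a graph is a non-empty connected set $C$ of vertices. Its \emph{order} is $|N(C)|$, where $N(C)$ is the set of neighbours of $C$ outside $C$, and it is \emph{heavy} if it induces a heavy graph. We identify components with their vertex sets when convenient. Most of the work lies in removing the heavy regions of small order.

\begin{lemma}\label{lem:reduction}
Every heavy graph $G$ has a heavy subgraph $K$ with a finite set $Y\subseteq V(K)$ such that every heavy region of $K$ that avoids $Y$ has order at least $m$ in $K$.
\end{lemma}

\begin{proof}
By \ref{H2} we may assume that $G$ is connected. Call a region $F$ of $G$ \emph{solid} if it has order less than $m$ and there are finite, connected, pairwise disjoint and pairwise adjacent sets $B_v^F$, for $v\in N(F)$, with
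\[
v\in B_v^F\subseteq F\cup\{v\}.
\]
We fix such sets for every solid region. Call any set $W\subseteq V(G)$ \emph{solid} if all components of $G[W]$ are solid regions. The empty set is solid.

\begin{claim}\label{cl:chain}
The union $W$ of a chain of solid sets is solid.
\end{claim}

\begin{proof}
Let $F$ be a component of $G[W]$ and $S\subseteq N(F)$ finite. Some finite region inside $F$ contains a neighbour of every vertex of $S$. This region lies in a component $F'\subseteq F$ of some member of the chain, and $S\subseteq N(F')$. So $|S|<m$. Hence $F$ has order less than $m$, and we may take $S=N(F)$. The sets $B_v^{F'}$ for $v\in S$ then show that $F$ is solid.
\end{proof}

We now define a rooted tree whose nodes are regions of $G$ of order less than $m$. The root is $V(G)$. Given a node $C$, pick a vertex $c_C\in C$. By Claim~\ref{cl:chain} and Zorn's lemma, there is a maximal solid set $W_C\subseteq C\setminus\{c_C\}$. The successors of $C$ are the components of $G[W_C]$. Put
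\[
V_C=(C\setminus W_C)\cup N(C).
\]

\begin{claim}\label{cl:td}
The sets $V_C$ are the parts of a tree-decomposition of $G$. The adhesion set between a node $C$ and a successor $F$ is $N(F)$.
\end{claim}

\begin{proof}
As $N(F)\subseteq V_C$ and $F\cap V_C=\emptyset$, we have $V_C\cap V_F=N(F)$.

Suppose that a ray $C_0\supsetneq C_1\supsetneq\cdots$ of the tree has non-empty intersection, and let $A$ be a component of the subgraph induced by this intersection. Each vertex of $N(A)$ lies outside $C_n$, and hence in $N(C_n)$, for all large $n$. So $|N(A)|<m$, and $C_n$ avoids $N(A)$ for all large $n$. Since $C_n$ is connected, this gives $C_n=A$ for all large $n$, a contradiction.

Every vertex $v$ therefore lies in a highest node $C(v)$, and $v\in V_{C(v)}$. If $v\in V_F$ for another node $F$, then $v\in N(F)$, so $F$ has a predecessor whose part contains $v$. Thus the nodes whose parts contain $v$ form a subtree. Finally, let $uv$ be an edge, with $C(u)$ at least as high as $C(v)$. Then $v$ lies in $C(u)\cup N(C(u))$ but not in $W_{C(u)}$. So $u,v\in V_{C(u)}$.
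\end{proof}

By \ref{H3}, the torso at some node $C$ is heavy. Fix this node, let $\cF$ be its set of successors, and put $Y=N(C)\cup\{c_C\}$. Let $H$ arise from $G[V_C]$ by making $N(F)$ complete for all $F\in\cF$. This graph differs from the torso only inside the finite set $Y$, so it is heavy.

\begin{claim}\label{cl:torso}
Every heavy region of $H$ that avoids $Y$ has order at least $m$ in $H$.
\end{claim}

\begin{proof}
Suppose not, and let $A$ be a counterexample of least order $\ell<m$. Write $S=N_H(A)$, and let $J$ be the graph on $A\cup S$ formed by the edges of $H$ with at least one end in $A$. We first find the sets required for solidity in $J$.

By closing $S$ in $\omega$ steps, we obtain a countable set $X$ with $S\subseteq X\subseteq V(J)$ and the following property: if two vertices of $X$ are separated in $J$ by a finite set of other vertices, then $X$ contains such a set. Let $A'$ be a heavy component of $J-X$. Any two vertices of $N_J(A')\subseteq X$ are joined by a path through $A'$. So no finite set of other vertices separates them in $J$.

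There are $\ell$ disjoint $S$--$N_J(A')$ paths in $J$. Otherwise, by Menger's theorem, some set $Z$ of fewer than $\ell$ vertices meets all such paths. A component of $J-Z$ that contains a heavy component of $A'-Z$ then avoids $S$. It is thus a heavy region of $H$ inside $A$ with its neighbourhood in $Z$, contrary to the choice of $\ell$.

Join the last vertices of these $\ell$ paths pairwise, one pair at a time, by paths in $J$ whose inner vertices avoid the finitely many vertices chosen so far. This yields finite, connected, pairwise disjoint and pairwise adjacent sets $E_v$ in $J$, for $v\in S$, with $v\in E_v\subseteq A\cup\{v\}$.

Now let $A^+$ be the union of $A$ and all $F\in\cF$ with $N(F)\cap A\neq\emptyset$. This is a region of $G$ with $N_G(A^+)=S$. Finitely many edges of $J$ witness that the sets $E_v$ are connected and pairwise adjacent. For each of these edges $xy$ that is not an edge of $G$, choose $F\in\cF$ with $x,y\in N(F)$, and let $\cF_0$ consist of the chosen regions. They all lie in $A^+$, as every edge of $J$ has an end in $A$. The sets
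\[
E_v\cup\bigcup\{B_x^F : F\in\cF_0,\ x\in E_v\cap N(F)\}\qquad(v\in S)
\]
show that $A^+$ is a solid region of $G$.

The components of $G[W_C\cup A]$ are $A^+$ and the remaining members of $\cF$. So $W_C\cup A$ is a solid subset of $C\setminus\{c_C\}$, contradicting the maximality of $W_C$.
\end{proof}

It remains to pass from $H$ to a subgraph of $G$. For $v\in V_C$, let $B_v$ be the union of $\{v\}$ and all sets $B_v^F$ with $F\in\cF$ and $v\in N(F)$. These sets form a model of $H$. Let $K$ be the subgraph of $G$ induced by their union. It is heavy by \ref{H1}.

Suppose that $K$ has a heavy region $A$ that avoids $Y$ and has order less than $m$. The graph $K[A]$ has a tree-decomposition along a star, with central part $A\cap V_C$ and with a finite part $A\cap\bigcup_{v\in N(F)}B_v^F$ for each $F\in\cF$. Its adhesion sets are the sets $A\cap N(F)$. By \ref{H3} the central torso is heavy, and hence so is its supergraph $H[A\cap V_C]$.

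Let $Z$ be the set of all $v\in V_C$ for which $B_v$ meets $N_K(A)$. Then $|Z|<m$. Some component $A'$ of $H-Z$ contains a heavy component of $H[A\cap V_C]-Z$. The set $\bigcup_{v\in A'}B_v$ is connected in $K$, meets $A$ and avoids $N_K(A)$, so it lies in $A$. Hence $A'$ is a heavy region of $H$ that avoids $Y$ and has order less than $m$. This contradicts Claim~\ref{cl:torso}.
\end{proof}

For the proof of Lemma~\ref{lem:core}, recall that two vertices $u,v$ of a graph $K$ have only finitely many inclusion-minimal separators of any given finite size. This follows by induction on the size. If there is no $u$--$v$ path, the only minimal separator is empty. Otherwise every minimal separator contains an inner vertex $x$ of some fixed $u$--$v$ path, and its other vertices form a minimal separator in $K-x$.

\begin{proof}[Proof of Lemma~\ref{lem:core}]
Take $K$ and $Y$ from Lemma~\ref{lem:reduction}. Choose a countable set $X$ with $Y\subseteq X\subseteq V(K)$ that contains, for all $u,v\in X$, every minimal $u$--$v$ separator of size less than $m$ in $K$. Let $D$ be a heavy component of $K-X$. It has order at least $m$, so we can choose a set $R\subseteq N_K(D)\subseteq X$ of size $m$. We show that $(K,D,R)$ is an $m$-core.

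Let $|Z|<m$. There are vertices $v\in R\setminus Z$ and, by \ref{H2}, heavy connected subgraphs $A\subseteq D-Z$. It thus suffices to show that any such $v$ and $A$ lie in the same component of $K-Z$. The component containing $A$ is a heavy region of order less than $m$, so it contains a vertex $u\in Y$. If it does not contain $v$, then $Z$ includes a minimal $u$--$v$ separator $Z'$, and $Z'\subseteq X$. But then $K-Z'$ contains the connected graph $D$, a path from $u$ to $A\subseteq D$, and an edge from $D$ to $v$. This is a contradiction.
\end{proof}

\section{Constructing the cylinder}\label{sec:cylinder}

In this section we fix a heavy graph $G$. The letters $\mu$ and $\nu$ denote regular uncountable cardinals that are at most $\kappa$. For an integer $m$ with $1\le m\le k$, let $m^+=\min\{m+1,k\}$.

Given $S\subseteq X\subseteq V(G)$ and a set $R$ disjoint from $X$, an \emph{$(S,X)$-linkage to $R$} is a family of $|S|$ disjoint $S$--$R$ paths in $G$ that meet $X$ only in their first vertices. A set $S$ of $m$ vertices is \emph{$\mu$-dominating} if for every $X\supseteq S$ with $|X|<\mu$ there are an $m^+$-core $(K,D,R)$ in $G-X$ and an $(S,X)$-linkage to $R$.

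\begin{lemma}\label{lem:dominating}
For every $m$-core $(K,D,R)$ in $G$ and every $\mu$, there is a $\mu$-dominating set $S$ of size $m$ such that $K$ contains $m$ disjoint $R$--$S$ paths.
\end{lemma}

\begin{proof}
Let $\mathcal S$ be the family of all sets $S$ of size $m$ for which $K$ contains $m$ disjoint $R$--$S$ paths. Suppose that no $S\in\mathcal S$ is $\mu$-dominating, and fix for each a set $X_S\supseteq S$ of size less than $\mu$ that witnesses this. As $\mu$ is regular and uncountable, closing $R$ in $\omega$ steps gives a set $X\supseteq R$ with $|X|<\mu$ such that $X_S\subseteq X$ whenever $S\in\mathcal S$ and $S\subseteq X$.

The graph $D-X$ is heavy, so by Lemma~\ref{lem:core} there is an $m^+$-core $(K',D',R')$ in $D-X$. For every set $Z$ of fewer than $m$ vertices, a heavy component of $D'-Z$ is joined to $R'$ in $K'-Z$ and to $R$ in $K-Z$. Since $K'\subseteq K$, the set $Z$ does not separate $R$ from $R'$ in $K$. By Menger's theorem, $K$ contains $m$ disjoint $R$--$R'$ paths.

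Let $S$ consist of the last vertices in $X$ on these paths. Their initial segments show that $S\in\mathcal S$, so $X_S\subseteq X$. Their final segments therefore form an $(S,X_S)$-linkage to $R'$, and $(K',D',R')$ is a core in $G-X_S$. This contradicts the choice of $X_S$.
\end{proof}

\begin{lemma}\label{lem:step}
Let $S$ be a $\mu$-dominating set of size $m$, and let $X\supseteq S$ with $|X|<\mu$.
\begin{enumerate}
\item Some heavy component of $G-X$ contains a neighbour of every vertex of $S$.
\item For every $\nu$ and every $n\in\{m,m^+\}$, there are a $\nu$-dominating set $S'$ of size $n$ disjoint from $X$ and an $(S,X)$-linkage to $S'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(K,D,R)$ be an $m^+$-core in $G-X$ and $\mathcal P$ an $(S,X)$-linkage to $R$. Taking $Z=\emptyset$ in the definition of a core, we see that $R$ lies in a heavy component of $G-X$. This component contains the second vertex of every path in $\mathcal P$, which proves (i).

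For (ii), choose a set $R'\subseteq R$ of size $n$ that contains the last vertices of the paths in $\mathcal P$. Lemma~\ref{lem:dominating}, applied to the $n$-core $(K,D,R')$, gives a $\nu$-dominating set $S'$ of size $n$ and a family $\mathcal P'$ of $n$ disjoint $R'$--$S'$ paths in $K$. Let $L=K\cup\bigcup\mathcal P$. A set $Z$ of fewer than $m$ vertices misses a path of $\mathcal P$ and a path of $\mathcal P'$, and $R'\setminus Z$ lies in one component of $K-Z$. So $Z$ does not separate $S$ from $S'$ in $L$, and $L$ contains $m$ disjoint $S$--$S'$ paths. As $V(L)\cap X=S$, they form an $(S,X)$-linkage.
\end{proof}

If $\kappa$ is singular, a single dominating set need not last for the whole construction. We therefore work with families of sets that contain dominating sets of unbounded strength. Put $\theta=\aleph_0$ if $\kappa$ is regular and $\theta=\cf(\kappa)$ otherwise, so that $\theta<\kappa$. A family $(B_i)_{i<m}$ of disjoint regions of size at most $\theta$ is a \emph{frame} if for every cardinal $\lambda<\kappa$ there are $\mu>\lambda$ and a $\mu$-dominating set that consists of one vertex from each $B_i$.

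\begin{lemma}\label{lem:frame}
Let $S=\{s_i:i<m\}$ be a $\mu$-dominating set of size $m$, and let $X\supseteq S$ with $|X|<\mu$. Then there is a frame $(B_i)_{i<m}$ with $B_i\cap X=\{s_i\}$ for all $i<m$.
\end{lemma}

\begin{proof}
We use Lemma~\ref{lem:step}(ii), always with $n=m$. If $\kappa$ is regular, take the vertex sets of the paths of an $(S,X)$-linkage to a $\kappa$-dominating set.

Now let $\kappa$ be singular. Fix an increasing sequence $(\kappa_\alpha)_{\alpha<\theta}$ of regular uncountable cardinals greater than $|X|$ that is cofinal in $\kappa$.

Suppose first that $\theta=\aleph_0$. Start with $S_0=S$ and $X_0=X$. Given $S_\alpha$ and $X_\alpha$, choose an $(S_\alpha,X_\alpha)$-linkage to a $\kappa_\alpha$-dominating set $S_{\alpha+1}$, and add its vertices to $X_\alpha$ to obtain $X_{\alpha+1}$. Then $|X_{\alpha+1}|<\kappa_\alpha$, so the recursion can continue. The linkages combine to $m$ disjoint rays that start in $S$, otherwise avoid $X$, and each contain one vertex of every $S_\alpha$. Their vertex sets form the required frame.

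Finally, suppose that $\theta$ is uncountable. For each $\alpha<\theta$ choose an $(S,X)$-linkage $(P_{\alpha,i})_{i<m}$ to a $\kappa_\alpha$-dominating set, where $P_{\alpha,i}$ starts at $s_i$. Since $\theta$ is regular, the $\Delta$-system lemma~\cite{Kunen} gives a set $I\subseteq\theta$ of size $\theta$ and a finite set $Y$ such that the linkages with any two distinct indices in $I$ have exactly the vertices of $Y$ in common. Shrinking $I$, we may also assume that for each $y\in Y$ the index $i$ with $y\in P_{\alpha,i}$ is the same for all $\alpha\in I$. The sets $B_i=\bigcup_{\alpha\in I}V(P_{\alpha,i})$ are then disjoint. Each is connected, since all its paths contain $s_i$. As $I$ is cofinal in $\theta$, they form the required frame.
\end{proof}

The following theorem is the hard implication of Theorem~\ref{thm:main}, with an addition that we shall need for Theorem~\ref{thm:apex}.

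\begin{theorem}\label{thm:cylinder}
Let $G$ be a heavy graph. Suppose that $U\subseteq V(G)$ meets every heavy component of $G-X$, for every small set $X$. Then $G$ contains a model of $Q_\kappa^k$ all of whose branch sets meet $U$.
\end{theorem}

\begin{proof}
Enumerate $T_\kappa$ in order type $\kappa$ so that every node comes after its predecessor. Along this enumeration, we choose the branch sets $B(t,i)$ of the vertices $(t,i)$ in such a way that $(B(t,i))_{i<m(t)}$ is a frame. Consider a node $t$, and let $X$ be the union of the branch sets chosen before. It is small, since each of them has size at most $\theta$.

We begin by finding some $\mu>|X|$ and a $\mu$-dominating set $S'=\{s_i':i<m(t)\}$ of size $m(t)$ disjoint from $X$. If $t$ is the root, then $X=\emptyset$ and $m(t)=1$, and Lemmas~\ref{lem:core} and~\ref{lem:dominating} provide such a set. Otherwise the frame at $t^-$ contains, for some $\mu>|X|$, a $\mu$-dominating set $S$ with vertices $s_i\in B(t^-,i)$. Since $m(t)=m(t^-)^+$, Lemma~\ref{lem:step}(ii) provides $S'$ together with an $(S,X)$-linkage to $S'$. We number $S'$ so that this linkage consists of paths $P_i$ from $s_i$ to $s_i'$, for $i<m(t^-)$.

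Next we choose, one at a time, a path $P_{ij}$ from $s_i'$ to $s_j'$ for all $i<j<m(t)$, and a path $P_i^U$ from $s_i'$ to $U$ for all $i<m(t)$. At each of these finitely many steps, the set of vertices used so far, including $X$, $S'$ and the paths $P_i$, has size less than $\mu$. Lemma~\ref{lem:step}(i) gives a heavy component of the rest of $G$ that contains a neighbour of every vertex of $S'$, and this component meets $U$. So we can choose the new path inside this component, except for its end or ends in $S'$.

Finally, apply Lemma~\ref{lem:frame} to $S'$ and the set of all vertices used so far, to obtain a frame $(B_i)_{i<m(t)}$. Let $B(t,i)$ consist of $B_i$ and the vertices of $P_i^U$, of $P_i-s_i$ if $P_i$ is defined, and of $P_{ij}-s_j'$ for all $j>i$.

These sets are connected, meet $U$, have size at most $\theta$, and are disjoint from each other and from $X$. They form a frame because they contain the sets $B_i$. The paths $P_{ij}$ make them pairwise adjacent, and $P_i$ makes $B(t,i)$ adjacent to $B(t^-,i)$. This completes the recursion.
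\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A graph with a $T_\kappa^k$ minor is heavy by Lemma~\ref{lem:gridheavy} and \ref{H1}. A heavy graph $G$ has a $T_\kappa^k$ minor by Theorem~\ref{thm:cylinder} with $U=V(G)$ and Lemma~\ref{lem:gridincyl}.
\end{proof}

\begin{remark}
If $\kappa$ is regular, the above recursion can be run with $\mu=\kappa$ throughout, with the sets $S'$ in place of frames and without the paths $P_i^U$. It then produces a subdivision of $Q_\kappa^k$. So for regular $\kappa$ and finite $k$, a graph is $(\kappa,k)$-decomposable if and only if it contains no subdivision of $T_\kappa\bx K_k$.
\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor:H}]
If all graphs without an $H$ minor are $(\kappa,k)$-decomposable, then $H$ is a minor of the heavy graph $T_\kappa^k$. So $|H|\le\kappa$. For finite $k$ it follows from Example~\ref{ex:grid} that $H$ has tree-width at most $k$. For $k=\omega$ we use that every connected minor of a graph with a normal spanning tree has a normal spanning tree, as Halin~\cite{Halin} deduced from a theorem of Jung~\cite{Jung}.

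Conversely, let $|H|\le\kappa$. If $H$ has a normal spanning tree, then it is a subgraph of $T_\kappa^\omega$, and Theorem~\ref{thm:main} applies. If $H$ has tree-width less than an integer $k$, then every graph that is not $(\kappa,k)$-decomposable has an $H$ minor by Theorem~\ref{thm:cylinder} and Lemma~\ref{lem:cylminors}(i).
\end{proof}

\section{Applications}\label{sec:app}

\subsection{Constructing an apex}

\begin{proof}[Proof of Theorem~\ref{thm:apex}]
Suppose that $G$ is $(k+1)$-connected and has a $T_\kappa^k$ minor but no $T_\kappa^k\star1$ minor. By Lemma~\ref{lem:cylminors}(ii) and Theorem~\ref{thm:cylinder}, the graph $G$ has a $(\kappa,k+1)$-rank, and hence so do its subgraphs. In this proof, `rank' means $(\kappa,k+1)$-rank, while `heavy' refers to $(\kappa,k)$. Thus $G$ is heavy.

Call a heavy region $D$ of $G$ a \emph{flap} if $N(D)$ is small, and write $G_D=G[D\cup N(D)]$. The set $V(G)$ is a flap. Choose a flap $D$ for which the rank $\alpha$ of $G_D$ is least. We distinguish how $G_D$ obtains this rank.

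Suppose first that $G_D-X$ has rank less than $\alpha$ for some small set $X$. By Lemma~\ref{lem:monotone}, we may enlarge $X$ to a small region of $G$ that contains $N(D)$. The graph $G'=G[D\setminus X]$ is then heavy and has rank less than $\alpha$. Let $U$ be the set of its vertices with a neighbour in $X$. If $G'$ and $U$ satisfied the hypothesis of Theorem~\ref{thm:cylinder}, then by Lemma~\ref{lem:gridincyl} there would be a model of $T_\kappa^k$ in $G'$ with all branch sets adjacent to $X$. Adding $X$ would give a model of $T_\kappa^k\star1$. So there is a small set $Y\subseteq V(G')$ such that some heavy component $D'$ of $G'-Y$ avoids $U$. Then $N_G(D')\subseteq Y$. Hence $D'$ is a flap with $G_{D'}\subseteq G'$, contrary to the choice of $D$.

So $G_D$ has a tree-decomposition, with tree $T$ and parts $V_t$, whose adhesion sets have size at most $k$ and whose torsos have rank less than $\alpha$. Choose a small subtree $T'\subseteq T$ whose parts cover $N(D)$ and at least $k+1$ vertices in total. Consider an edge $xy$ of $T$ with $x\in T'$ and $y\notin T'$. Let $A$ be the set of vertices outside $V_x\cap V_y$ that lie in a part on the side of $y$. They lie in no part of $T'$. So $A\subseteq D$ and $N_G(A)\subseteq V_x\cap V_y$, and some vertex lies outside $A\cup(V_x\cap V_y)$. As $G$ is $(k+1)$-connected, $A$ is empty.

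Hence the parts of $T'$ alone form a tree-decomposition of $G_D$. The union $Y$ of its adhesion sets is small, so $G[D]-Y$ has a heavy component $D'$, and $D'$ is a flap. Each vertex of $D'$ lies in only one part of $T'$, which therefore contains all its neighbours. As $D'$ is connected, $G_{D'}$ lies in a single part. So it has rank less than $\alpha$, again a contradiction.
\end{proof}

\begin{corollary}
Let $\kappa$ be uncountable. Every $2$-connected graph of minimum degree at least $\kappa$ has a $T_\kappa\star1$ minor. In particular, so has every $\kappa$-edge-connected graph.
\end{corollary}

\begin{proof}
A graph of minimum degree at least $\kappa$ contains $T_\kappa$ as a subgraph, by a greedy embedding. So the first assertion follows from Theorem~\ref{thm:apex} with $k=1$. A path between two vertices of a block stays in that block. Hence every block of a $\kappa$-edge-connected graph is $\kappa$-edge-connected, and is thus $2$-connected and of minimum degree at least $\kappa$.
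\end{proof}

One might expect each further unit of connectivity to yield a further apex. The following example shows that this cannot be proved in ZFC. Its diagonalisation is similar to that behind the indivisible $(\aleph_0,\aleph_1)$-graphs of Diestel and Leader~\cite{DL}.

\begin{example}[No second apex]\label{ex:CH}
Assume the continuum hypothesis. We construct an infinitely connected graph that contains $T_{\aleph_1}$ but has no $(T_{\aleph_1}\star1)\star1$ minor.

List the subsets of $\mathbb N$ as $(A_\beta)_{\beta<\omega_1}$. We assign infinite sets $F_t\subseteq\mathbb N$ to the nodes $t\in T_{\aleph_1}$, starting with $\mathbb N$ at the root. For $s=t^\frown\alpha$, choose an infinite $F_s\subseteq F_t\setminus\{\min F_t\}$ which, for each $\beta<\alpha$, is contained up to a finite set in $A_\beta$ or in $\mathbb N\setminus A_\beta$. This is possible as $\alpha$ is countable. Note that $\min F_s\ge\hgt(s)$. Let $G$ arise from the disjoint union of $T_{\aleph_1}$ and a clique on $\mathbb N$ by joining every node $t$ to $F_t$. Then $G$ is infinitely connected.

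Suppose that $G$ contains a model of $(T_{\aleph_1}\star1)\star1$. Let $P$ and $P'$ be the branch sets of the two apex vertices, and let $A_\beta=P\cap\mathbb N$. Passing to a submodel, we may assume that the other branch sets avoid the countable set $\mathbb N\cup(\beta+1)^{<\omega}$. They are then subtrees of $T_{\aleph_1}$. Their union is connected, so it lies in $\up{t^\frown\alpha}$ for some node $t$ and some $\alpha>\beta$.

If two disjoint subtrees are adjacent, one of them contains the predecessor of the least node of the other. Each of our subtrees is adjacent to more than one other, so we find a sequence $B_0,B_1,\ldots$ of them whose least nodes satisfy $s_0<s_1<\cdots$. For large $n\ge1$, the set $F_{s_n}$ is contained in $A_\beta$ or disjoint from it. However, $\{s_n\}\cup F_{s_n}$ separates $B_{n+1}$ from $B_0$ in $G$, and $s_n\in B_n$. Both $P$ and $P'$ are connected and adjacent to $B_0$ and $B_{n+1}$, so both meet $F_{s_n}$. This is a contradiction.
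\end{example}

\subsection{Packing and colouring}

Two sets of vertices \emph{touch} if they intersect or are adjacent.

\begin{lemma}\label{lem:EP}
Let $\kappa$ be regular, and let $\cF$ be a family of regions of a $(\kappa,\omega)$-decomposable graph $G$. If no small set meets all members of $\cF$, then $\cF$ has $\kappa$ members no two of which touch.
\end{lemma}

\begin{proof}
We apply induction on the rank of $G$. For rank $0$ the family is empty and the hypothesis fails. If $G-X$ has smaller rank for a small set $X$, apply the induction hypothesis to the members that avoid $X$.

Otherwise, take a rooted tree-decomposition with parts $V_t$ and torsos of smaller rank. For $F\in\cF$, let $t(F)$ be the lowest node whose part meets $F$. Then $F$ meets only parts at or above $t(F)$. If at least $\kappa$ nodes have the form $t(F)$, then $\kappa$ of them have the same height. Corresponding members of $\cF$ meet no common part, so they do not touch.

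If there are fewer such nodes, then by regularity there is a node $t$ such that no small set meets all $F$ with $t(F)=t$. The traces $F\cap V_t$ of these members are regions of the torso at $t$. By induction, $\kappa$ of the traces pairwise do not touch in the torso. If two corresponding members touched in $G$, they would touch inside $V_t$, or they would both meet one adhesion set at $t$. In both cases their traces would touch in the torso.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:app}]
Recall that $H$ is connected and is a subgraph of $T_\kappa^\omega$.

(i) If $G$ has a $T_\kappa^\omega$ minor, then it contains $\kappa$ disjoint models of $H$ by Example~\ref{ex:grid}. If not, then $G$ is $(\kappa,\omega)$-decomposable by Theorem~\ref{thm:main}, and we apply Lemma~\ref{lem:EP} to the vertex sets of the models of $H$.

(ii) By Theorem~\ref{thm:main}, it suffices to show that $(\lambda^+,\omega)$-decomposable graphs have chromatic number at most $\lambda$. We apply induction on the rank. In case \ref{D1}, give the at most $\lambda$ additional vertices new colours. In case \ref{D2}, colour each torso with the colour set $\lambda$ and root the decomposition tree. Adhesion sets are finite cliques in both of their torsos. Working upwards, we can thus permute the colours of each torso so that its colouring agrees with that of its predecessor on their adhesion set. The union of these colourings is a proper colouring of the graph.
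\end{proof}

\begin{thebibliography}{99}

\bibitem{AJKP} S.~Albrechtsen, R.~W.~Jacobs, P.~Knappe and M.~Pitz, \emph{Linked tree-decompositions into finite parts}, arXiv:2405.06753.

\bibitem{BK} C.~B\"urger and J.~Kurkofka, \emph{End-faithful spanning trees in graphs without normal spanning trees}, J. Graph Theory \textbf{101} (2022), 95--105.

\bibitem{CdV} Y.~Colin de Verdi\`ere, \emph{Multiplicities of eigenvalues and tree-width of graphs}, J. Combin. Theory Ser. B \textbf{74} (1998), 121--146.

\bibitem{Diestel} R.~Diestel, \emph{Graph Theory}, 6th ed., Graduate Texts in Mathematics 173, Springer, 2025.

\bibitem{DL} R.~Diestel and I.~Leader, \emph{Normal spanning trees, Aronszajn trees and excluded minors}, J. London Math. Soc. \textbf{63} (2001), 16--32.

\bibitem{DT} R.~Diestel and R.~Thomas, \emph{Excluding a countable clique}, J. Combin. Theory Ser. B \textbf{76} (1999), 41--67.

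\bibitem{GJ} J.~Geelen and B.~Joeris, \emph{A generalization of the Grid Theorem}, arXiv:1609.09098.

\bibitem{Halin} R.~Halin, \emph{Miscellaneous problems on infinite graphs}, J. Graph Theory \textbf{35} (2000), 128--151.

\bibitem{Jung} H.~A.~Jung, \emph{Wurzelb\"aume und unendliche Wege in Graphen}, Math. Nachr. \textbf{41} (1969), 1--22.

\bibitem{Komjath} P.~Komj\'ath, \emph{Hadwiger's conjecture for uncountable graphs}, Abh. Math. Semin. Univ. Hambg. \textbf{87} (2017), 337--341.

\bibitem{Krill} T.~Krill, \emph{The Erd\H{o}s--P\'osa property for infinite graphs}, arXiv:2411.02561.

\bibitem{Kunen} K.~Kunen, \emph{Set Theory}, Studies in Logic 34, College Publications, 2011.

\bibitem{Kurkofka} J.~Kurkofka, \emph{Every infinitely edge-connected graph contains the Farey graph or $T_{\aleph_0}*t$ as a minor}, Math. Ann. \textbf{382} (2022), 1881--1900.

\bibitem{PRS} M.~Pitz, L.~Real and R.~Schaut, \emph{The unavoidable minor in graphs of uncountable edge-connectivity}, arXiv:2611.13390.

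\bibitem{Rambaud} C.~Rambaud, \emph{Excluding a rectangular grid}, arXiv:2501.11617.

\bibitem{RS} N.~Robertson and P.~D.~Seymour, \emph{Graph minors. V. Excluding a planar graph}, J. Combin. Theory Ser. B \textbf{41} (1986), 92--114.

\bibitem{RST91} N.~Robertson, P.~D.~Seymour and R.~Thomas, \emph{Excluding infinite minors}, Discrete Math. \textbf{95} (1991), 303--319.

\bibitem{RST95} N.~Robertson, P.~D.~Seymour and R.~Thomas, \emph{Excluding infinite clique minors}, Mem. Amer. Math. Soc. \textbf{118} (1995).

\bibitem{ST} P.~D.~Seymour and R.~Thomas, \emph{Excluding infinite trees}, Trans. Amer. Math. Soc. \textbf{335} (1993), 597--630.

\end{thebibliography}

\end{document}
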